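# Classification of metastates in short-range classical spin glasses with Gaussian disorder: averaged states, crystalline phases, and metasymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation-covariant metastates of short-range mixed $p$-spin Ising models on $\mathbb Z^d$, with independent Gaussian bonds of arbitrary mean, in any dimension and at any positive temperature. Read showed that a metastate is a mixture of indecomposable ones, and that the overlaps in an indecomposable metastate define a compact homogeneous space $M=G/H$, which carries its metasymmetry. We classify both the metastates and the spaces $M$. First, a metastate is determined by its disorder-averaged spin correlations. This identifies metastates with tangents to the quenched pressure, and indecomposable metastates with ergodic tangents. Next, $M$ is the compact abelian group dual to the Bragg spectrum of those correlations, so metasymmetry is exactly crystalline or quasicrystalline order. Without such order, relative weak mixing holds in its strict ergodic-theoretic form. Finally, every countable subgroup of the $d$-torus occurs as the spectrum, for any prescribed variances of the bonds. The resulting list of metasymmetries is therefore exact.

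## I. Introduction

In a spin glass such as the Edwards-Anderson (EA) model [1], finite-size Gibbs states need not converge as the size grows. Aizenman and Wehr [2] and Newman and Stein [3] dealt with this by means of a *metastate* $\kappa_J$, a probability distribution on infinite-size Gibbs states that transforms covariantly when the bonds $J$ are translated or changed locally. Covariance alone strongly constrains the low-temperature phase [4,5]. In this paper we find the exact form of those constraints on the relation between *different* Gibbs states drawn from a metastate. We first describe the problem and the results informally.

### A. Indecomposable metastates and metasymmetry

Read [5] proved that every metastate is a unique mixture of indecomposable ones. He then represented the overlaps of Gibbs states drawn independently from an indecomposable metastate as inner products in a Hilbert space. The resulting Dovbysh-Sudakov (DS) distribution is supported on a compact homogeneous space $M=G/H$ (Ref. [5], Theorem 6). He called the group a metasymmetry, and the case in which $M$ is a point relative weak mixing. Replica symmetry breaking predicts the latter case [6].

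Several questions were left open in Ref. [5]:

1. Which spaces $M$ are possible? Spheres and projective spaces were allowed, and are suggested by models with correlated bonds [7]. Read suspected that metasymmetry always originates in a symmetry of the model.
2. Can distinct indecomposable metastates have the same metastate-average state (MAS) $\rho_J=\int\kappa_J(d\Gamma)\,\Gamma$?
3. If an indecomposable metastate consists of $m$ atoms, can they be labeled consistently for different $J$?
4. Are decomposable metastates non-generic?

### B. Averaged states and crystalline phases

We answer all four questions for Gaussian bonds. The answers involve the *averaged state* $\omega=\mathbb E\rho_J$, a nonrandom translation-invariant distribution on the spins.

Although $\omega$ seems to retain little information about a spin glass, it determines the whole metastate (Theorem 1). The metastate is indecomposable precisely when $\omega$ is ergodic. In that case the Bragg wavevectors of $\omega$ form a group $\Omega$, and each spin configuration has a crystalline phase $\varphi$ in the dual group $K$. The overlap of two independently drawn states is a nonrandom function of their phase difference, and $M$ is $K$ itself (Theorem 2). Conversely, every countable $\Omega$ occurs (Theorem 3). Thus the possible spaces $M$ are exactly the compact metrizable abelian groups in which some homomorphic image of $\mathbb Z^d$ is dense.

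### C. Methods and earlier work

The proofs draw on three known ideas.

The first is that Gaussian disorder becomes strongly log-concave when it is conditioned on a spin configuration. This is used by Aronow, Lopatto, Marinari, and Parisi [8], and in earlier work cited there, to study the EA model in high dimension. They remove the conditioning by gauge symmetry. We assume no such symmetry, and instead use a transport inequality [9] to compare boundary conditions. A related surface-order entropy bound appears in Ref. [10].

The second is the Ornstein-Uhlenbeck calculation behind Hu's correlation inequality for convex functions [11]. We combine it with the splitting of a random variable into noise-stable and noise-sensitive parts [12].

The third is Israel's use of the Bishop-Phelps theorem to produce long-range order [13], which was applied to nonperiodic order in Ref. [14]. We iterate it, in the presence of disorder, so as to prescribe the entire spectrum.

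### D. Organization of the paper

Section II gives definitions and background. Section III shows that the averaged state determines the metastate. Section IV identifies the metasymmetry, and Sec. V realizes every allowed case. Section VI discusses the scope of the results.

## II. Models, definitions, and properties

### A. Disorder, Gibbs states, and pressure

Let $\mathcal X$ be the set of nonempty finite subsets of $\mathbb Z^d$. Write $[X]$ for the translation class of $X\in\mathcal X$, and $s_X=\prod_{i\in X}s_i$, where $s_i=\pm1$. We absorb the temperature into the bonds, so that the formal Boltzmann weight is $\exp\sum_XJ_Xs_X$, with

$$J_X=\Phi_X+\sigma_X\xi_X .\tag{2.1}$$

The $\xi_X$ are independent standard Gaussians, with joint law $\nu$. The families $\Phi$ and $\sigma$ belong to the separable Banach space $\mathbb B$ of translation-invariant real families with finite norm

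$$\|\Phi\|=\sum_{X\ni0}|\Phi_X|=\sum_{[X]}|X|\,|\Phi_X| .$$

This is the short-range condition of Ref. [5]. As in that work, we assume $\sigma_X>0$ for all $X$; the assumption is dropped in Corollary 4. The family $\sigma$ is fixed throughout, and may decay arbitrarily fast.

For a cube $\Lambda$, let $Y(\Lambda)=\{X\in\mathcal X:X\subset\Lambda\}$. Let $Z_\Lambda$ and $\Gamma^0_\Lambda$ be the partition function and Gibbs distribution built from these bonds alone. Let $R_\Lambda$ be the sum of $|J_X|$ over sets meeting both $\Lambda$ and its complement. Then $r_\Lambda=\mathbb ER_\Lambda=o(|\Lambda|)$. By the Dobrushin-Lanford-Ruelle (DLR) equations [15], every Gibbs state $\Gamma$ for $J$ obeys

$$e^{-2R_\Lambda}\le\Gamma(s_\Lambda)/\Gamma_\Lambda^0(s_\Lambda)\le e^{2R_\Lambda},\tag{2.2}$$

where $s_\Lambda$, for a cube, denotes the configuration in it. The quenched pressure $p(\Phi)=\lim|\Lambda|^{-1}\mathbb E\ln Z_\Lambda$ is convex and continuous on $\mathbb B$.

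For a joint law of $\xi_{Y(\Lambda)}$ and $s_\Lambda$ under which $\xi_{Y(\Lambda)}$ is standard Gaussian, put

$$\mathcal F_\Lambda=H(s_\Lambda\mid\xi_{Y(\Lambda)})+\mathbb E\sum_{X\subset\Lambda}J_Xs_X ,$$

where $H$ is conditional entropy. The Gibbs variational principle gives

$$\mathcal F_\Lambda\le\mathbb E\ln Z_\Lambda .\tag{2.3}$$

If $s$ is drawn from a possibly random Gibbs state for $J$, then also

$$\mathcal F_\Lambda\ge\mathbb E\ln Z_\Lambda-2r_\Lambda .\tag{2.4}$$

Indeed, conditioning on all of $(\xi,\Gamma)$ lowers the entropy to $-\mathbb E\ln\Gamma(s_\Lambda)$, which is bounded below using (2.2).

### B. Metastates and their covariance

For finite $Y\subset\mathcal X$, remove the random parts of the bonds in $Y$ by setting

$$\Gamma^Y(ds)\propto\exp\Big(-\sum_{X\in Y}\sigma_X\xi_Xs_X\Big)\Gamma(ds).$$

Let $\mathcal B_Y$ be the $\sigma$-algebra generated by $\xi_{Y^c}$ and $\Gamma^Y$. It decreases as $Y$ grows. Together, $\xi_Y$ and $\mathcal B_Y$ determine $(\xi,\Gamma)$.

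A *covariant law* is a distribution $P$ of $(\xi,\Gamma)$ such that $\xi\sim\nu$, the state $\Gamma$ is almost surely Gibbs for $J$, and $\xi_Y$ is independent of $\mathcal B_Y$ for every finite $Y$. The last condition restates local covariance of $\kappa_J=P(\cdot\mid J)$. A *metastate* will mean a translation-invariant covariant law. Metastates exist [2,5].

We always extend $P$ by drawing $s$ from $\Gamma$. The conditional law of $s$ given $\xi$ is the MAS, and its marginal law is the averaged state $\omega$. Write $m_X=\langle s_X\rangle_\Gamma$, and define

$$F(\xi_Y)=\ln\Big\langle\exp\sum_{X\in Y}\sigma_X\xi_Xs_X\Big\rangle_{\Gamma^Y}.\tag{2.5}$$

Given $\mathcal B_Y$, this is a smooth convex function on $\mathbb R^Y$, with $\partial_XF=\sigma_Xm_X$.

The $\sigma$-algebra $\mathcal T=\bigcap_Y\mathcal B_Y$ consists of the events invariant under local transformations. It is independent of $\xi$. Multiplying a covariant law by a $\mathcal T$-measurable probability density gives another covariant law.

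We use two facts from Ref. [5] (Theorem 1 and Proposition 3 there). A metastate is indecomposable, meaning extremal among metastates, if and only if translations act ergodically on $\mathcal T$. Every metastate is a mixture of indecomposable ones.

### C. Overlaps, spectra, and phases

Write $f_x$ for the translate of a random variable $f$, so that $(s_X)_x=s_{X+x}$. Write $\mathrm{Av}\,f=\lim|\Lambda|^{-1}\sum_{x\in\Lambda}f_x$ along centered cubes. For bounded $f$ the limit exists by the ergodic theorem. We write $\mathrm{Av}_z$ for the corresponding average of a sequence.

A prime on a random variable denotes a second copy, drawn independently *given $\xi$*. The overlap in the MAS is then $\widehat q_{[X]}=\mathrm{Av}\,s_Xs_X'$.

Call a bounded real function $f(\xi,\Gamma,s)$ *negligible* if $\mathrm{Av}\,fg'=0$ for every bounded real $g(\xi,\Gamma,s)$. Conditional independence and the Cauchy-Schwarz inequality give

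$$\|\mathrm{Av}\,fg'\|_2^2=\lim\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\mathbb E\big[\mathbb E(f_xf_y|\xi)\,\mathbb E(g_xg_y|\xi)\big]\le\|\mathrm{Av}\,ff'\|_2\,\|\mathrm{Av}\,gg'\|_2 .\tag{2.6}$$

Hence $f$ is negligible if and only if $\mathrm{Av}\,ff'=0$.

An *eigenfunction* with eigenvalue $k\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ is a nonzero $f\in L^2$ with $f_x=e^{ik\cdot x}f$. We need the following standard facts [16].

- The eigenvalues of an ergodic system are simple and form a countable group $\Omega$, its *spectrum*. Let $K$ be the compact dual of the discrete group $\Omega$, with characters $\chi_k$. The relation $\chi_k(\tau x)=e^{ik\cdot x}$ defines a homomorphism $\tau:\mathbb Z^d\to K$ with dense image.
- There is a Haar-distributed *phase* $\varphi\in K$ with $\varphi_x=\varphi+\tau x$. The eigenfunctions are the multiples of the $\chi_k(\varphi)$. The invariant functions of two independent copies of the system are the functions of $\varphi-\varphi'$.
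- In the product of a mixing system, such as $\xi$, with any other system, eigenfunctions depend only on the second factor.
- If a finite signed measure on $\mathbb T^d$ has Fourier coefficients $c(z)$, then $\mathrm{Av}_z|c(z)|^2$ is the sum of the squares of its atoms (Wiener's lemma).

For a translation-invariant state $\omega$, let the *Bragg intensity* $I_X^\omega(k)$ be the mass at $k$ of the measure with Fourier coefficients $\omega(s_Xs_{X+z})$. Positivity of the Fejér kernel gives

$$I_X^\omega(k)=\inf_\Lambda\omega\Big(\Big|\frac1{|\Lambda|}\sum_{x\in\Lambda}e^{-ik\cdot x}s_{X+x}\Big|^2\Big),\tag{2.7}$$

$$\sum_kI_X^\omega(k)^2=\inf_\Lambda W_{X\Lambda}(\omega),\qquad W_{X\Lambda}(\omega)=\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\omega(s_{X+x}s_{X+y})^2,\tag{2.8}$$

and the infima are also the limits for large $\Lambda$. A wavevector $k\ne0$ is an eigenvalue of $\omega$ if and only if $I_X^\omega(k)>0$ for some $X$. The state is ergodic if and only if $I^\omega_X(0)=\omega(s_X)^2$ for all $X$.

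## III. Analysis of metastates: the averaged state

### A. Recovering a metastate from the spins

We recover first the bonds and then the Gibbs state. It is useful to do this for a finite complex linear combination $Q$ of covariant laws.

**Lemma 1**: Suppose that, for some $k$, $Q(f_x)=e^{-ik\cdot x}Q(f)$ for all $x$ and all bounded $f$. If $Q$ vanishes on functions of $s$, then it vanishes on functions of $(\xi,s)$.

**Proof**: Let $P$ be any covariant law and $Y=Y(\Lambda)$. Given $\mathcal B_Y$ and $s$, the law $\pi$ of $\xi_Y$ has density proportional to

$$\exp\Big(-\tfrac12|\xi_Y|^2+\sum_{X\in Y}\sigma_X\xi_Xs_X-F(\xi_Y)\Big).$$

Define $F^0$ and $\pi^0$ in the same way, replacing $\Gamma^Y$ in (2.5) by the free-boundary Gibbs distribution with bonds $\Phi$. The law $\pi^0$ depends on $s_\Lambda$ but not on $P$.

Applying (2.2) to $\Gamma^Y$ gives $|F-F^0|\le2R_\Lambda$. So the relative entropy $D(\pi\|\pi^0)$ is at most $4R_\Lambda$. Since $F^0$ is convex, the potential of $\pi^0$ has Hessian at least the identity. Such a law obeys the transport inequality $W_2(\pi,\pi^0)^2\le2D(\pi\|\pi^0)$ for the quadratic Wasserstein distance [9]. Thus $W_2(\pi,\pi^0)^2\le8R_\Lambda$.

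Let $f(\xi,s)$ be bounded, depend on finitely many variables, and be Lipschitz in $\xi$. Let $\bar f$ be the mean of $e^{ik\cdot x}f_x$ over those translates that involve only bonds and spins inside $\Lambda$. Each $\xi_X$ enters a bounded number of terms, so $\bar f$ has Lipschitz constant at most $C|\Lambda|^{-1/2}$ in $\xi_Y$. With $G_\Lambda(s)=\int\bar f\,d\pi^0$, we obtain

$$|P(\bar f)-P(G_\Lambda)|\le C\,(8r_\Lambda/|\Lambda|)^{1/2}\to0 .$$

The function $G_\Lambda$ is the same for every $P$. Therefore $Q(f)=Q(\bar f)=Q(G_\Lambda)+o(1)=o(1)$, and $Q(f)=0$. Such $f$ determine the measure. $\Box$

**Lemma 2**: If $Q$ vanishes on functions of $(\xi,s)$, then $Q=0$.

**Proof**: Take $Y=Y(\Lambda)$ and a bounded function $h(\xi_{Y^c})$. Under $Q$, the standard Gaussian vector $\xi_Y$ still factorizes from $\mathcal B_Y$. Put $G(a)=Q(hF(a))$ for $a\in\mathbb R^Y$. For bounded $g(\xi_Y)$,

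$$\int g\,\partial_XG\,d\nu=\sigma_XQ(gh\,s_X)=0 .$$

Since $G$ is smooth and $G(0)=0$, it vanishes identically.

Because all $\sigma_X>0$, every positive function of $s_\Lambda$ is a constant times $\exp\sum_{X\in Y}\sigma_Xa_Xs_X$ for some $a$. Also $Q(h)=0$. Hence, for every real function $\psi(s_\Lambda)$ and all small $t$,

$$Q\big(h\ln(1+t\langle\psi\rangle_{\Gamma^Y})\big)=0 .$$

Expanding in $t$ gives $Q(h\langle\psi\rangle_{\Gamma^Y}^n)=0$ for all $n$. Powers of linear forms span the polynomials. So $Q$ vanishes on functions of $\xi_{Y^c}$ and the marginal $\Gamma^Y|_\Lambda$, and by factorization we may include $\xi_Y$ too. These variables determine $(\xi,\Gamma|_\Lambda)$, and $\Lambda$ is arbitrary. $\Box$

### B. Metastates as tangents to the pressure

Identify a translation-invariant state $\omega$ with the functional $\omega(\Psi)=\sum_{[X]}\Psi_X\,\omega(s_X)$ on $\mathbb B$. Let $\partial p(\Phi)$ be the set of *tangents* at $\Phi$, that is, continuous linear functionals $\ell$ with $p(\Phi+\Psi)\ge p(\Phi)+\ell(\Psi)$ for all $\Psi$. The next result is the analog for metastates of the classical correspondence between invariant Gibbs states and tangents [15].

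**Theorem 1**: The map $P\mapsto\omega$ is an affine bijection from the metastates with mean bonds $\Phi$ onto $\partial p(\Phi)$.

**Proof**: Injectivity follows from Lemmas 1 and 2, applied with $k=0$ to the difference of two metastates.

Let $\mathcal M(\Phi)$ be the image. Given a metastate for $\Phi$, use its marginal in $\Lambda$ in (2.3), with mean bonds $\Phi+\Psi$. Then apply (2.4), divide by $|\Lambda|$, and let $\Lambda$ grow. This gives $\mathcal M(\Phi)\subset\partial p(\Phi)$.

Next, let $\Phi_n\to\Phi$ and let $P_n$ be metastates for $\Phi_n$. They are tight, since the law of $\xi$ is fixed and the space of states is compact. Any weak limit is translation invariant. It retains the independence of $\xi_Y$ and $\mathcal B_Y$, because $\Gamma^Y$ is continuous in $(\xi,\Gamma)$. It also satisfies the DLR equations for $\Phi$: truncating a DLR kernel to finitely many bonds makes it continuous, with an expected supremum-norm error that is small uniformly in $n$. So the limit is a metastate for $\Phi$. In particular, $\mathcal M(\Phi)$ is convex and weak* compact.

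Suppose $\ell\in\partial p(\Phi)\setminus\mathcal M(\Phi)$. By separation, some $\Psi$ has $\ell(\Psi)>\max_{\omega\in\mathcal M(\Phi)}\omega(\Psi)$. For $t>0$ choose $\omega_t\in\mathcal M(\Phi+t\Psi)$. Convexity gives $\omega_t(\Psi)\ge\ell(\Psi)$. A limit point as $t\downarrow0$ lies in $\mathcal M(\Phi)$, which is a contradiction. $\Box$

By Mazur's theorem [17], a continuous convex function on a separable Banach space has a unique tangent on a dense $G_\delta$ set. This answers question 4.

**Corollary 1**: For $\Phi$ in a dense $G_\delta$ subset of $\mathbb B$, the metastate is unique, and hence indecomposable.

## IV. Analysis of metastates: metasymmetry

Fix a metastate. Let $\mathcal N$ be the $\sigma$-algebra generated by $\xi$ and $\mathcal T$, and put $\bar m_X=\mathbb E(m_X\mid\mathcal N)$. Thus $\bar m_X$ is the part of a correlation function that is fixed by the bonds and by locally invariant labels. We will show that no other part contributes to an overlap.

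### A. Thermal fluctuations and noise

The first lemma is a version of Proposition 6 of Ref. [5], with a direct proof.

**Lemma 3**: The function $s_X-m_X$ is negligible.

**Proof**: By (2.6), it suffices to show that

$$C_z=\mathbb E\big(\langle s_Xs_{X+z}\rangle_\Gamma-m_Xm_{X+z}\mid\xi\big)$$

tends to zero in $L^2$ as $|z|\to\infty$. Regard $u=\mathbb E(m_X\mid\xi)$ as a function of $t=\xi_{X+z}$. By local covariance it is smooth, $\partial_tu=\sigma_XC_z$, and its first two derivatives are bounded uniformly in $z$. Let $\tilde u$ be its average over $t$. Gaussian integration by parts gives

$$\sigma_X^2\,\mathbb EC_z^2=\mathbb E\big[(u-\tilde u)(t\,\partial_tu-\partial_t^2u)\big]\le C\|u-\tilde u\|_2 .$$

The right-hand side tends to zero, because $u$ is an $L^2$ limit of functions of finitely many bonds. $\Box$

Let $U_t^Y$ be the Ornstein-Uhlenbeck semigroup acting on $\xi_Y$, with $\mathcal B_Y$ held fixed. It replaces $\xi_Y$ by $e^{-t}\xi_Y+\sqrt{1-e^{-2t}}\,\zeta$, transforms $\Gamma$ covariantly, and averages over a standard Gaussian vector $\zeta$.

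**Lemma 4**: For square-integrable $f(\xi,\Gamma)$,

$$\lim_{t\downarrow0}\,\lim_{Y\uparrow\mathcal X}U_t^Yf=\mathbb E(f\mid\mathcal N)\quad\text{in }L^2 .$$

**Proof**: On $L^2(\mathcal N)=L^2(\nu)\otimes L^2(\mathcal T)$, the operators act on the first factor. They converge strongly to the usual Ornstein-Uhlenbeck semigroup, which tends to the identity as $t\downarrow0$.

Now let $f\perp L^2(\mathcal N)$. The projections $E_X=\mathbb E(\cdot\mid\mathcal B_{\{X\}})$ commute. They define a finite measure $\mu_f$ on subsets $S\subset\mathcal X$ by

$$\mu_f(S\cap Y=A)=\Big\|\prod_{X\in A}(1-E_X)\prod_{X\in Y\setminus A}E_X\,f\Big\|_2^2 .$$

Fix a finite $A$ and let $Y$ increase. The projections in this formula decrease to one whose range lies in

$$\bigcap_{Y\supset A}L^2(\xi_A)\otimes L^2(\mathcal B_Y)=L^2(\xi_A)\otimes L^2(\mathcal T).$$

Hence $\mu_f(S=A)=0$, and $S$ is infinite $\mu_f$-almost everywhere. The one-variable semigroup has spectral gap $1$. Therefore, for $t>0$,

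$$\|U_t^Yf\|_2^2\le\int e^{-2t|S\cap Y|}\,d\mu_f\to0 .\qquad\Box$$

### B. A convexity inequality for overlaps

The main step is to prove that a certain overlap is almost surely at least as large as its noise-stable part. The two have equal means, so they must coincide.

**Proposition 1**: For every $X$, the function $s_X-\bar m_X$ is negligible.

**Proof**: Define the bounded, translation-invariant variables

$$q=\sum_{[X]}\sigma_X^2\,\mathrm{Av}\,m_Xm_X',\qquad\bar q=\sum_{[X]}\sigma_X^2\,\mathrm{Av}\,\bar m_X\bar m_X' .$$

Let $\mathcal B_Y^{(2)}$ be generated by $\xi_{Y^c}$, $\Gamma^Y$, and $\Gamma'^Y$. It is independent of $\xi_Y$, because the conditional law of $(\Gamma^Y,\Gamma'^Y)$ given $\xi$ does not depend on $\xi_Y$.

Both $q$ and $\bar q$ are $\mathcal B_Y^{(2)}$-measurable, up to null sets. For $q$, Lemma 3 shows that $\widehat q_{[X]}(s,s')=\mathrm{Av}\,m_Xm_X'$ for $\Gamma\times\Gamma'$-almost every pair. This value is therefore also the integral of $\widehat q_{[X]}$ under the equivalent measure $\Gamma^Y\times\Gamma'^Y$. For $\bar q$, note that $\xi$, $\mathcal T$, and $\mathcal T'$ are independent and $\xi$ is mixing. So the invariant function $\bar q$ is measurable with respect to $\mathcal T\vee\mathcal T'\subset\mathcal B_Y^{(2)}$.

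Take $Y=Y(\Lambda)$ and condition on $\mathcal B^{(2)}_Y$. Let $F,F'$ be the functions (2.5) for the two copies, and let $\mathbb E_Y$ be the average over $\xi_Y$. Differentiating along the semigroup, as in Ref. [11], gives

$$\mathbb E_Y\big[\nabla F\cdot\nabla F'-U_t^Y\nabla F\cdot U_t^Y\nabla F'\big]=2\int_0^te^{-2r}\,\mathbb E_Y\,\mathrm{tr}\big[(U_r^Y\nabla^2F)(U_r^Y\nabla^2F')\big]\,dr\ge0 .\tag{4.1}$$

The sign holds because the trace of a product of two positive semidefinite matrices is non-negative.

Let $c$ be the indicator of the event $q<\bar q$. Multiplying (4.1) by $c$ and taking expectations yields

$$\frac1{|\Lambda|}\sum_{X\subset\Lambda}\sigma_X^2\,\mathbb E\big[c\,(m_Xm_X'-U_t^Ym_X\,U_t^Ym_X')\big]\ge0 .$$

Translate each term to a fixed representative of $[X]$. For all but a vanishing fraction of the translates, the shifted cube contains any prescribed finite region. We may therefore let $\Lambda$ grow and then $t\downarrow0$, using Lemma 4 and $\sum_{[X]}\sigma_X^2<\infty$. Since $c$ is translation invariant, the result is $\mathbb E[c\,(q-\bar q)]\ge0$. Hence $q\ge\bar q$ almost surely.

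On the other hand,

$$\mathbb E\,m_Xm'_X=\mathbb E\big[\mathbb E(m_X|\xi)^2\big]=\mathbb E\,\bar m_X\bar m'_X .$$

Thus $\mathbb Eq=\mathbb E\bar q$, and $q=\bar q$ almost surely.

Finally, put $\delta_X=m_X-\bar m_X$ and $\Delta=\sum_{[X]}\sigma_X^2\,\mathrm{Av}\,\delta_X\delta_X'$. Then $q-\bar q-\Delta$ is a sum of cross terms $\mathrm{Av}\,\delta_X\bar m'_X$ and $\mathrm{Av}\,\bar m_X\delta'_X$. They are orthogonal to $\Delta$, by conditional independence and the identity $\mathbb E(\delta_{X_1}\bar m_{X_2}\mid\xi)=0$. Consequently

$$0=\mathbb E\Delta^2=\sum_{[X_1],[X_2]}\sigma_{X_1}^2\sigma_{X_2}^2\lim\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\mathbb E\big[\mathbb E(\delta_{X_1+x}\delta_{X_2+y}\mid\xi)^2\big].$$

Every term is non-negative, so every term vanishes. By (2.6), the diagonal terms show that each $\delta_X$ is negligible. Lemma 3 completes the proof. $\Box$

### C. Structure of an indecomposable metastate

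**Theorem 2**: Let $P$ be a metastate with averaged state $\omega$.

(i) $P$ is indecomposable if and only if $\omega$ is ergodic.

Suppose this holds, and let $\Omega$, $K$, and $\varphi(s)$ be the spectrum, dual group, and phase of $\omega$.

(ii) The phase is almost surely equal to a $\mathcal T$-measurable variable. Thus it is constant within each Gibbs state, unchanged by local transformations, and independent of the bonds.

(iii) The translation-invariant functions of $(J,s,s')$ are exactly the functions of $\varphi-\varphi'$. In particular, almost surely,

$$\widehat q_{[X]}=\sum_{k\in\Omega}w_X(k)\,\chi_k(\varphi-\varphi'),\qquad w_X(k)=\mathbb E\,\big|\mathbb E\big(s_X\overline{\chi_k(\varphi)}\mid J\big)\big|^2 .\tag{4.2}$$

(iv) Consider any total overlap $\sum_{[X]}a_{[X]}\widehat q_{[X]}$ with positive summable coefficients. The support $M$ of its DS distribution is homeomorphic to $K$, which acts on it freely and transitively by isometries. The DS distribution is Haar measure. The metastates conditioned on points of $M$ are $P(\cdot\mid\varphi)$.

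**Proof**: We first show that every eigenfunction of $\omega$ is $\mathcal T$-measurable. Let $\Pi_k$ be the projection of $L^2(P)$ onto the eigenspace for $k$. If $f$ is negligible, then Jensen's inequality and (2.6) give $\mathrm{Av}_z(\mathbb Eff_z)^2=0$. So $\Pi_kf=0$ by Wiener's lemma.

Proposition 1 now gives $\Pi_ks_X=\Pi_k\bar m_X$. This lies in the $k$-eigenspace of $L^2(\nu)\otimes L^2(\mathcal T)$, and so in $L^2(\mathcal T)$. The $s_X$ and the constants span a dense subspace of $L^2(\omega)$, which proves the claim.

Taking $k=0$ shows that $\omega$ is ergodic when $P$ is indecomposable. Conversely, if $\omega$ is ergodic, it is extremal among invariant states, and $P$ is extremal by Theorem 1. This proves (i) and (ii).

Next, $\mathcal T$ has no further eigenfunctions. Let $f$ be a $\mathcal T$-measurable eigenfunction with eigenvalue $k$. By ergodicity $|f|$ is constant, so $fP$ is a nonzero linear combination of covariant laws. It transforms as required in Lemma 1. By Lemmas 1 and 2, $\mathbb E(f\mid s)\ne0$, and therefore $k\in\Omega$. It follows that $\varphi$ is also the phase of the ergodic system $\mathcal T$.

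For (iii), the products $h(\xi)s_As'_B$, with $h$ bounded and $A,B$ finite or empty, span a dense space of functions of $(\xi,s,s')$. By Proposition 1,

$$\mathrm{Av}\,h\,s_As_B'=\mathrm{Av}\,h\,\bar m_A\bar m_B' .$$

The right-hand side is an invariant function of the independent systems $\xi,\mathcal T,\mathcal T'$. It is therefore a function of $\varphi-\varphi'$. Since $\mathrm{Av}$ projects onto the invariant functions, the first assertion follows.

The variable $\varphi-\varphi'$ is Haar distributed. The Fourier coefficients of $\widehat q_{[X]}$ are thus $\mathbb E[s_Xs_X'\overline{\chi_k(\varphi-\varphi')}]=w_X(k)$. Bessel's inequality at fixed $J$ gives $\sum_kw_X(k)\le1$, and (4.2) follows.

For (iv), define a vector in $\ell^2$, viewed as a real Hilbert space, by

$$v(\varphi)=\big(\sqrt{a_{[X]}w_X(k)}\;\chi_k(\varphi)\big)_{[X],k}.$$

By (4.2), $v(\varphi)\cdot v(\varphi')$ is the total overlap of $s$ and $s'$. By Lemma 3 it is also that of $\Gamma$ and $\Gamma'$. A map with this property is unique up to isometry (Ref. [5], Proposition 5), so $v$ is the DS map.

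The map $v$ is continuous. It is injective because $w_X(k)\ge I_X^\omega(k)$, and every nonzero $k\in\Omega$ has positive intensity for some $X$. Hence $M=v(K)$, and the remaining assertions follow. $\Box$

The group $G$ of Ref. [5] can therefore be taken to be $K$, with $H$ trivial. The full isometry group of $M$ can be larger; it contains $\varphi\mapsto-\varphi$, for example. If $M$ is a manifold, it is a finite union of tori. Spheres and real projective spaces of dimension at least two cannot occur.

### D. Consequences

The strict form of relative weak mixing in Ref. [5] requires every invariant event of $J$ and two pure states drawn from the MAS to be trivial. A pure state can be recovered measurably from $J$ and a configuration drawn from it [5,15]. Theorem 2 thus gives the first statement below. The second holds because distinct ergodic averaged states are mutually singular.

**Corollary 2**: For an indecomposable metastate, strict relative weak mixing, constancy of all overlaps in the MAS, and $\Omega=\{0\}$ are equivalent. Distinct indecomposable metastates have mutually singular MASs, separated by a set of configurations that does not depend on $J$.

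An indecomposable metastate is either atomless or uniform on finitely many atoms (Ref. [5], Proposition 4). The second case can now be described completely.

**Corollary 3**: If an indecomposable metastate has $m$ atoms, then $|K|=m$ and the phase labels the atoms. Each label defines a locally covariant Gibbs state, which is also covariant under the index-$m$ sublattice $\ker\tau$.

**Proof**: Let $f=s_X-\mathbb E(s_X\mid J,\varphi)$. By Theorem 2(iii), $\mathrm{Av}\,ff'$ is a function of $\varphi-\varphi'$, and all its Fourier coefficients vanish. So $f$ is negligible. By Lemma 3, so is $g=m_X-\mathbb E(s_X\mid J,\varphi)$.

The event $\Gamma=\Gamma'$ is invariant, and has probability $1/m$ given $(J,\Gamma)$. Therefore

$$0=\mathbb E\big[\mathbf 1_{\Gamma=\Gamma'}\,\mathrm{Av}\,gg'\big]=\mathbb Eg^2/m .$$

Thus $\Gamma$ is a function of $(J,\varphi)$. Theorem 2(ii) gives the converse dependence and the covariance. $\Box$

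If some $\sigma_X$ vanish, we omit those $X$ from $\xi$ and from the sets $Y$. The proofs of Lemmas 1 and 4 are unchanged. So are those of Lemma 3 and Proposition 1, for $X$ with $\sigma_X>0$. For such $X$ we again obtain (4.2), with the spectrum and phase of $\mathcal T$. If $w_X(k)>0$, Lemma 1 shows that $k$ is an eigenvalue of $\omega$. This proves the following, which covers the nearest-neighbor EA model with any ferromagnetic bias and any uniform or Gaussian field.

**Corollary 4**: Allow $\sigma_X\ge0$. If the averaged state of an indecomposable metastate has no nonzero eigenvalue, then $\widehat q_{[X]}$ is almost surely constant for every $X$ with $\sigma_X>0$.

## V. Existence of every allowed metasymmetry

We return to $\sigma_X>0$ and prove the converse of Theorem 2(iv).

**Theorem 3**: Let $d\ge1$, let $\sigma\in\mathbb B$ be any positive family, and let $\Omega$ be any countable subgroup of $\mathbb T^d$. There is a $\Phi\in\mathbb B$ for which the model (2.1) has an indecomposable metastate whose averaged state has spectrum exactly $\Omega$.

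In this section, $K$ and $\tau$ refer to the prescribed group $\Omega$. By Theorems 1 and 2, it suffices to find an ergodic tangent with this spectrum. Those theorems, with the decomposition of metastates, also show that almost every ergodic component of a tangent is a tangent.

### A. From approximate tangents to ergodic tangents

Let $\mathcal A\subset\mathcal X$ be finite, and let $f=(f_X)_{X\in\mathcal A}$ be measurable functions from $K$ to $[-1,1]$. Write $\hat f_X(k)$ for their Fourier coefficients, set to zero for $k\notin\Omega$. Define

$$D_f(\omega)=\sum_{X\in\mathcal A}\Big[\big(\omega(s_X)-\hat f_X(0)\big)^2+\sum_{k\in\mathbb T^d}\big(I_X^\omega(k)-|\hat f_X(k)|^2\big)^2\Big].\tag{5.1}$$

By Wiener's lemma, the sum over $k$ equals

$$\mathrm{Av}_z\big(\omega(s_Xs_{X+z})-c_X(z)\big)^2,\qquad c_X(z)=\int_Kf_X(\varphi)f_X(\varphi+\tau z)\,d\varphi .\tag{5.2}$$

For an invariant state $\lambda$, let $\overline D_f(\lambda)$ be the mean of $D_f$ over its ergodic components.

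**Lemma 5**: Suppose an invariant state $\lambda$ satisfies

$$p(\Phi+\Psi)\ge p(\Phi)+\lambda(\Psi)-\eta\quad\text{for all }\Psi\in\mathbb B .\tag{5.3}$$

For every $\varepsilon>0$, there are $\tilde\Phi$ with $\|\tilde\Phi-\Phi\|\le\eta/\varepsilon$ and an ergodic $\tilde\omega\in\partial p(\tilde\Phi)$ such that

$$D_f(\tilde\omega)\le\overline D_f(\lambda)+12\,\varepsilon\sum_{X\in\mathcal A}|X| .$$

**Proof**: By the Brøndsted-Rockafellar theorem [17], (5.3) implies that there are $\tilde\Phi$ within $\eta/\varepsilon$ of $\Phi$ and $\tilde\lambda\in\partial p(\tilde\Phi)$ within $\varepsilon$ of $\lambda$ in the dual norm. By Theorem 1, $\tilde\lambda$ is a state. The norm bound says that $|\tilde\lambda(s_A)-\lambda(s_A)|\le\varepsilon|A|$ for all $A$, however large the diameter of $A$.

For a local function $g$, the mean of $\omega(g)^2$ over the ergodic components of $\lambda$ is $\mathrm{Av}_x\lambda(gg_x)$. Expand the squares in (5.1) and (5.2). For each $X$, the four nonconstant terms in $\overline D_f$ change by at most $2\varepsilon|X|$, $2\varepsilon|X|$, $4\varepsilon|X|$, and $4\varepsilon|X|$ when $\lambda$ is replaced by $\tilde\lambda$. Now choose an ergodic component of $\tilde\lambda$ that is a tangent and at which $D_f$ does not exceed its mean. $\Box$

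### B. Removing and adding Bragg peaks

Let $\Omega_0$ be the intersection of $\Omega$ with the identity component of its closure in $\mathbb T^d$. It has finite index in $\Omega$. It is dense in that component, which is a torus.

Every $k_*\in\Omega_0$ lies in a group generated by at most $d+1$ elements of $\Omega_0$ that are as close to zero as we wish. To see this, choose a basis of short vectors in the Lie algebra of the torus, with images in $\Omega_0$. Approximate a lift of $k_*$ by an integer combination of them. The remainder is short, and its image is also in $\Omega_0$.

**Lemma 6**: Let $\omega\in\partial p(\Phi)$ be ergodic, $\mathcal A$ finite, and $\delta>0$. There are $\tilde\Phi$ with $\|\tilde\Phi-\Phi\|<\delta$ and an ergodic $\tilde\omega\in\partial p(\tilde\Phi)$ such that

$$\sum_{X\in\mathcal A}\Big[\big(\tilde\omega(s_X)-\omega(s_X)\big)^2+\sum_k\big(I_X^{\tilde\omega}(k)-\mathbf 1_\Omega(k)I_X^\omega(k)\big)^2\Big]<\delta .\tag{5.4}$$

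If $\omega$ has a nonzero eigenvalue $k_0\in\Omega$, then any prescribed nonzero $k_*\in\Omega_0$ can in addition be made an eigenvalue of $\tilde\omega$.

**Proof**: We cut the system into independent cubes that share only a phase in $K$. This removes the unwanted peaks. A slow, weak modulation of the phase creates the new ones.

*The modulation.* Let $P$ be the metastate of $\omega$. For $\varphi\in K$, let $P_\varphi$ be $P$ conditioned on its phase agreeing with $\varphi$ on all eigenvalues of $\omega$ that lie in $\Omega$. By Theorem 2(ii), $\xi$ has law $\nu$ under $P_\varphi$. Put $f_X(\varphi)=P_\varphi(s_X)$. Then

$$P_\varphi(s_{X+x})=f_X(\varphi+\tau x),\qquad|\hat f_X(k)|^2=\mathbf 1_\Omega(k)I_X^\omega(k),$$

the first identity holding for almost every $\varphi$. The left-hand side of (5.4) is therefore $D_f(\tilde\omega)$.

If $k_*$ is prescribed, choose $X_0$ with $\hat f_{X_0}(k_0)\ne0$ and add it to $\mathcal A$. Choose $x_0\in\mathbb Z^d$ with $e^{ik_0\cdot x_0}\ne1$. Choose small nonzero $k_1,\dots,k_r\in\Omega_0$, with $r\le d+1$, generating a group that contains $k_*$. For $0<a\le1/2$, put

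$$\alpha(\varphi)=a\Big(1+\frac1r\sum_{j=1}^r\mathrm{Re}\,\chi_{k_j}(\varphi)\Big),\qquad g_X(\varphi)=f_X(\varphi+\tau x_0)-f_X(\varphi),\qquad h_X=f_X+\alpha g_X .$$

If no $k_*$ is prescribed, take $\alpha=0$. In either case $|h_X|\le1$ and $|h_X-f_X|\le4a$. The triangle inequality in $\ell^2$ then gives, at every state,

$$D_f^{1/2}\le D_h^{1/2}+9a|\mathcal A|^{1/2}.\tag{5.5}$$

For $X=X_0$, we have

$$\hat h(k_0+k_i)=\hat f(k_0+k_i)+a\hat g(k_0+k_i)+\frac a{2r}\sum_{j,\pm}\hat g(k_0+k_i\pm k_j).$$

At least one term of the sum equals $\hat g(k_0)=(e^{ik_0\cdot x_0}-1)\hat f(k_0)$, which is nonzero. Coefficients at wavevectors different from $k_0$ but tending to it go to zero, by square summability. So, once $\max_j|k_j|$ is small enough,

$$|\hat h_{X_0}(k_0+k_i)|\ge\frac{a\,|\hat g_{X_0}(k_0)|}{4(d+1)}\quad\text{for all }i .\tag{5.6}$$

*The trial state.* Draw $\varphi$ from Haar measure, and tile $\mathbb Z^d$ by cubes of side $L$ with a uniformly random offset. Independently in each cube $\Lambda$, with corner $y$, draw $(\xi_{Y(\Lambda)},s_\Lambda)$ from

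$$\big(1-\alpha(\varphi+\tau y)\big)P_\varphi+\alpha(\varphi+\tau y)P_{\varphi+\tau x_0}.$$

Draw the remaining $\xi_X$ independently. The resulting law $\lambda$ of the spins is translation invariant.

Given $\varphi$ and the offset, use this as a trial law in (2.3), in a much larger cube with mean bonds $\Phi+\Psi$. The conditional entropy is additive over the small cubes, and (2.4) holds in each. A bond joining different cubes contributes only through its mean, and these contributions from $\Phi$ cost at most $r_\Lambda$ per cube. After averaging over $\varphi$ and the offset, we obtain

$$p(\Phi+\Psi)\ge\frac{\mathbb E\ln Z_\Lambda-3r_\Lambda}{|\Lambda|}+\lambda(\Psi),$$

where $Z_\Lambda$ has mean bonds $\Phi$. Thus (5.3) holds with an error $\eta_L\to0$ that does not depend on $a$ or the $k_j$.

Still given $\varphi$ and the offset, compare the mean of $s_{X+x}$ with $h_X(\varphi+\tau x)$. They differ only because $X+x$ may straddle cubes, and because $\alpha$ is evaluated at a corner. The spatial average of their absolute difference is at most

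$$\epsilon_X=C_X\big(L^{-1}+L\max_j|k_j|\big).$$

For large $z$, the variables $s_{X+x}$ and $s_{X+x+z}$ are conditionally independent. Apply the law of large numbers for bounded, finitely dependent variables, and the ergodic theorem on $K$. Almost surely, $\mathrm{Av}\,s_X$ is within $\epsilon_X$ of $\hat h_X(0)$. For all large $z$, $\mathrm{Av}\,s_Xs_{X+z}$ is within $2\epsilon_X$ of the autocorrelation of $h_X$. These spatial averages are the expectations in the ergodic component containing $s$. By (5.2),

$$\overline D_h(\lambda)\le5\sum_{X\in\mathcal A}\epsilon_X^2 .$$

*Choice of parameters.* Apply Lemma 5 to $\lambda$ and $h$, choosing the parameters in the following order. First take $a$ so small that the last term of (5.5) is below $\delta^{1/2}/2$ and $4a<|\hat f_{X_0}(k_0)|/2$. Then take $\varepsilon$ small. Next take $L$ large, with $\eta_L/\varepsilon<\delta$. Finally take the $k_j$ small.

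This makes $D_h(\tilde\omega)$ as small as we wish at fixed $a$. Inequality (5.5) gives (5.4). By (5.6) and the choice of $a$, the intensities of $\tilde\omega$ at $k_0$ and at every $k_0+k_i$ are positive. The eigenvalues of $\tilde\omega$ form a group, so they include each $k_i$, and hence $k_*$. $\Box$

### C. Iteration

**Proof** of Theorem 3: We begin with an initial ergodic tangent $\omega_0\in\partial p(\Phi_0)$. If $\Omega=\{0\}$, any one will do.

Otherwise, choose nonzero $k_1,\dots,k_r\in\Omega$, with $r\ge1$, that together with $\Omega_0$ generate $\Omega$. Put $f=r^{-1}\sum_j\mathrm{Re}\,\chi_{k_j}$. Let $\lambda$ be the law of spins that are independent given a Haar-distributed $\varphi$, with means $f(\varphi+\tau x)$. For $\mathcal A=\{\{0\}\}$ we have $\overline D_f(\lambda)=0$. Taking the spins independent of $\xi$ in (2.3) gives $p(\Psi)\ge\lambda(\Psi)$, so (5.3) holds at $\Phi=0$ with $\eta=p(0)$. Lemma 5, with $\varepsilon$ small, supplies an ergodic tangent $\omega_0$ having every $k_j$ as an eigenvalue.

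We now construct ergodic tangents $\omega_n\in\partial p(\Phi_n)$, along with a growing finite list of strict inequalities that they satisfy. The inequalities are of two kinds:

(a) lower bounds $I_X(k)>c$, with $k\in\Omega$ and $c>0$;

(b) upper bounds on polynomials in finitely many correlation functions.

Initially the list contains one inequality of kind (a) for each $k_j$. Enumerate $\mathcal X$ as $X_1,X_2,\dots$, and enumerate the nonzero elements of $\Omega_0$, if there are any.

At step $n$, apply Lemma 6 to $\omega_{n-1}$. Let $\mathcal A$ contain $X_1,\dots,X_n$ and every set appearing in the list. Take $\delta<2^{-n}$ so small that (5.4) preserves all listed inequalities. If $\Omega_0\ne\{0\}$, let $k_*$ be its $n$th nonzero element, and afterwards add an inequality of kind (a) for $k_*$.

The new state $\omega_n$ is ergodic, and $\sum_{k\notin\Omega}I^{\omega_n}_X(k)^2<2^{-n}$ for $X=X_1,\dots,X_n$. By (2.7) and (2.8), for each such $X$ there are a finite set $E\subset\Omega$, numbers $c_k>0$, and a cube $\Lambda$ for which $\omega_n$ satisfies

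$$I_X(k)>c_k\ \ (k\in E),\qquad W_{X\Lambda}<\sum_{k\in E}c_k^2+2^{-n},\qquad\mathrm{Var}\Big(\frac1{|\Lambda|}\sum_{x\in\Lambda}s_{X+x}\Big)<2^{-n}.\tag{5.7}$$

Add these inequalities to the list.

The $\Phi_n$ converge in $\mathbb B$ to some $\Phi$. Let $\omega$ be a weak limit point of the $\omega_n$. Then $\omega\in\partial p(\Phi)$. It satisfies the non-strict form of every listed inequality. For kind (b) this follows by continuity, and for kind (a) by the upper semicontinuity in (2.7).

The last inequality in (5.7) shows that $\omega$ is ergodic. Its spectrum contains $\Omega_0$ and the $k_j$, and so contains $\Omega$. Finally, for each $X$ and all large $n$, (2.8) and (5.7) give

$$\sum_{k\in\mathbb T^d}I_X^\omega(k)^2\le\sum_{k\in\Omega}I_X^\omega(k)^2+2^{-n}.$$

Hence there are no eigenvalues outside $\Omega$. $\Box$

## VI. Summary and discussion

For Gaussian mixed $p$-spin models, the upper levels of the structure found in Ref. [5] can be read from ordinary disorder-averaged correlations:

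| Property of the metastate | Property of the averaged state |
|---|---|
| Decomposition into indecomposable parts | Ergodic decomposition |
| Metasymmetry space $M$ | Dual group of the Bragg spectrum |
| Choice of a point of $M$ | Choice of a crystalline phase |
| Relative weak mixing | Weak mixing |

Any metasymmetry therefore originates in a symmetry of the model, namely translation invariance of the disorder distribution. Theorem 3 shows that nothing more can be excluded within this class of models. Finite abelian groups with at most $d$ generators, tori of every dimension, solenoids, and the $p$-adic integers all occur.

The results have three limitations. First, Ref. [5] allows each bond to contain an independent non-Gaussian part in addition to its Gaussian part, whereas we take that part to be nonrandom. Our proofs do not cover the general case. Second, the interactions produced by Theorem 3 are absolutely summable, but we have no further control of their decay. We do not determine which spectra occur for bounded-range bonds. Third, the results do not decide whether an individual Gibbs state drawn from a metastate is pure, or which of the six types of Ref. [5] it has.
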